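\documentclass[aps,amsfonts,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\om}{{\boldsymbol\omega}}
\begin{document}

\title{Deformed Special Relativity from Lorentz invariant fluctuations:\\ the allowed exponents and an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deformed Special Relativity (DSR) has been proposed as the result of averaging the tetrad over metric fluctuations that look the same to all inertial observers. We determine what such fluctuations can produce. If they have a finite moment of order $q\in[1,2]$, the measured momentum can receive a relative correction $(\E/\kappa)^n$ only for $n\ge\min\{4(q-1),q\}$. Every larger exponent occurs, and a deformation of the light cone costs two further powers. Thus no invariant metric noise gives DSR1, and no noise of finite variance gives any first order DSR. On the other hand, we construct a conformal noise, unique in its class, which gives the Magueijo--Smolin map exactly at all energies, saturation included. Its moments start to diverge at the critical order $5/4$.
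\end{abstract}

\maketitle

\section{Introduction}

Deformed Special Relativity (DSR) \cite{amelino,ms} adds an observer independent energy $\kappa$ to relativistic kinematics. In momentum space it is specified by a nonlinear map from a pseudo-momentum $\pi_\mu$, which transforms in the usual way, to the physical momentum $p_\alpha$ \cite{ms,JV}. Infinitely many maps are possible, and kinematics does not choose among them.

Liberati, Sonego and Visser \cite{LSV} suggested that the map describes the act of measurement. Aloisio {\em et al.}~\cite{A1} supplied a mechanism: a particle of energy $\E$ averages the fluctuations of the metric over a region of size $1/\E$. The relativity principle survives if the fluctuations are universal, that is, the same in every inertial frame. They argued heuristically that corrections of DSR type follow, and left two problems open. The first is to catalog which fluctuations give which power of $\E/\kappa$. The second is to go beyond first order and recover a complete map with its saturation.

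The closest later work is the sequel \cite{A2}, where Gaussian processes give the models known as DSR1 and DSR2 at first order. Those processes depend only on the time of one frame, and the frame independence of their correlators is left as a condition. Energy dependent metrics have also been derived from the renormalization group \cite{GLPR} and from quantum cosmological states \cite{ADL,TLL}. Jizba and Scardigli \cite{JS} obtain relativistic and DSR dynamics from a Newtonian particle whose mass fluctuates with an infinitely divisible law. These constructions do not start from a Poincar\'e invariant ensemble of geometries.

Invariance is known to be restrictive. It prevents a Poisson sprinkling from selecting a direction \cite{BHS}. In scale invariant quantum field theory it gives the bound $\Delta\ge j_1+j_2+1$ on scaling dimensions \cite{GIR}. In the vacua studied in \cite{CKS,AFGO} the resulting interferometer noise is very small. The last three results concern two-point functions, whereas first order DSR will turn out to require fluctuations that have none.

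In this work we solve both problems of \cite{A1}, the first up to a borderline value of the exponent. Sections II and III fix the framework and state the results, and Section IV gives a simple example. Section V derives the catalog; its main tool is the decoupling theorem for the light cone \cite{BD}. Section VI constructs the exact solution. Section VII deals with phenomenology, and the last section collects the conclusions and their limits.

\section{DSR from averaged tetrads}

We use the signature $(-,+,+,+)$ and work in the rest frame of the detector, where $\E=-\pi_0$ and $E=-p_0$. The symbol $\pi$ without an index is the usual number. According to \cite{LSV,A1}, the measured momentum is
\begin{equation}
\label{meas}
p_\alpha=\pi_\mu\av{e^\mu{}_\alpha},
\end{equation}
where the average of the tetrad depends on $\E$. The Magueijo--Smolin model (DSR2) corresponds to
\begin{equation}
\label{dsr2}
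p_\alpha=\frac{\pi_\alpha}{1+\E/\kappa},
\end{equation}
for which $E\to\kappa$ as $\E\to\infty$. In DSR1 the energy and the three-momentum of a massless particle are multiplied, at first order, by $1-\E/2\kappa$ and $1-\E/\kappa$ respectively \cite{A2}.

It is useful to separate the trace of the averaged tetrad,
\begin{equation}
\label{split}
\av{e^\mu{}_\alpha}=Z\,\delta^\mu{}_\alpha+T^\mu{}_\alpha,\qquad T^\mu{}_\mu=0 .
\end{equation}
The factor $Z$ rescales the mass shell and leaves null momenta null. Only $T$ can deform the light cone. DSR2 has $T=0$, while DSR1 needs $T$ of order $\E/\kappa$.

From now on $\kappa=1$, except where it is displayed, and $L=1/\E$.

\section{Measures on a universal background}

Let $\Phi$ be the fluctuating part of the metric or of the tetrad. More generally, it can be any field with values in a finite dimensional real tensor representation $(V,D)$ of the proper orthochronous Lorentz group. We write
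\begin{equation}
\Phi(g)=\int d^4x\,\Phi(x)g(x),\qquad g_L(x)=L^{-4}g(x/L),
\end{equation}
and $\|Y\|_q=\av{|Y|^q}^{1/q}$. Here $|\cdot|$ is a rotation invariant Euclidean norm. Norms of functions on spacetime are written $\|\cdot\|_{L^q}$. We fix $q\in[1,2]$ and formulate the hypotheses of \cite{A1} as follows.
\begin{enumerate}
\item {\em The average exists.} The map $g\mapsto\Phi(g)$ is linear on Schwartz functions and continuous for $\|\cdot\|_q$.
\item {\em Universality.} For every Poincar\'e transformation, the field $D(\Lambda)\Phi(\Lambda^{-1}(x-a))$ has the same probability law as $\Phi(x)$.
\item {\em Classical limit.} For all $g$, one has $\av{\Phi(g)}=0$, and $\Phi(g_L)\to0$ in probability as $L\to\infty$.
\end{enumerate}
We assume no field equation, positivity of the energy, Gaussianity or decay of correlations.

The particle probes $X=\Phi(f_L)$, where the window $f$ is a Schwartz function with unit integral. Since $\av X=0$, a tetrad linear in $X$ gives no effect. The deformation arises because the tetrad is a nonlinear function $e(X)$ of the coarse grained geometry, for instance a square root. We allow any measurable rule which is $C^2$ near $X=0$ and satisfies
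\begin{equation}
\label{rule}
e(0)={\bf 1},\qquad |e(X)|\le K(1+|X|^q).
\end{equation}
Applying a smooth function after the average preserves the bound (\ref{bound}) below. That bound therefore also covers, for $q=2$, the prescription of \cite{A2}, where a quadratic form in $X$ is averaged before the root is taken.

When $\Phi$ is a metric fluctuation we write $X=X_0{\bf 1}+X_2$, with $X_2$ traceless. A metric with $X_2=0$ has the Minkowski light cone, and its tetrad should have it too. We say that a rule {\em respects the light cone} if its traceless part $Q(X)$ obeys
\begin{equation}
\label{cone}
|Q(X)|\le K|X_2|(1+|X|)^{q-1}.
\end{equation}
An example is $\sqrt{{\bf 1}+X}$, joined smoothly to the identity before ${\bf 1}+X$ degenerates.

Define
\begin{equation}
\begin{split}
\beta_q&=\min\{4(1-1/q),\,1\},\\
n_q&=q\beta_q=\min\{4(q-1),\,q\}.
\end{split}
\end{equation}
In the following statements $\epsilon>0$ is arbitrary, and one may take $\epsilon=0$ if $q=1$ or $q=2$. Constants may depend on $\epsilon$, the field, the window and the rule, but not on $L$.

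\medskip\noindent{\bf Result 1 (decay).} {\em Let $\Phi$ satisfy assumptions 1--3 and be irreducible, of type $(j_1,j_2)$ or $(j_1,j_2)\oplus(j_2,j_1)$. Put $s=j_1+j_2$. Then for $L\ge1$}
\begin{equation}
\label{decay}
\|\Phi(f_L)\|_q\le C\,L^{-s-\beta_q+\epsilon}.
\end{equation}

\noindent{\bf Result 2 (catalog).} {\em Under assumptions 1--3 and (\ref{rule}), for $\E\le1$,
\begin{equation}
\label{bound}
|\av{e(X)}-{\bf 1}|\le C\,\E^{\,n_q-\epsilon}.
\end{equation}
For a metric fluctuation and a rule that respects the light cone,
\begin{equation}
\label{boundT}
|T|\le C\,\E^{\,2+n_q-\epsilon}.
\end{equation}
Conversely, let $n>n_q$, or $n=q=2$. Then there are a metric fluctuation, a window and a rule with all these properties for which $|Z-1|\asymp\E^n$ and $|T|\asymp\E^{n+2}$ as $\E\to0$.}

\medskip\noindent Here $\asymp$ means that the ratio stays between positive constants. Some cases are
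\begin{center}
\begin{tabular}{c|cccc}
finite moment $q$ & $1$ & $5/4$ & $4/3$ & $2$\\ \hline
limiting exponent of $Z-1$ & $0$ & $1$ & $4/3$ & $2$\\
limiting exponent of $T$ & $2$ & $3$ & $10/3$ & $4$
\end{tabular}
\end{center}
DSR1 is thus excluded as soon as the mean of the metric exists. DSR2 requires that all moments of order $q>5/4$ diverge. This remaining possibility is realized.

\medskip\noindent{\bf Result 3 (exact DSR2).} {\em Consider contravariant metrics $M\eta^{\mu\nu}$, where $M$ is a translation invariant positive random measure of unit mean density, independent on disjoint regions. Let the tetrad be the square root of this metric averaged over a cell of four-volume $\E^{-4}$. There is exactly one law of $M$ for which (\ref{meas}) equals (\ref{dsr2}) at all $\E>0$. It is Poincar\'e invariant, and its moment of order $q\ge1$ is finite if and only if $q<5/4$.}

\section{A simple example}

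Let $M$ count the points of a Poisson sprinkling of unit density. A cell of volume $v=\E^{-4}$ contains a Poisson number $N$ of points. The coarse grained metric is $(N/v)\eta^{\mu\nu}$, so that $T=0$ and $Z=\av{\sqrt{N/v}}$. Expanding at large and small $v$,
\begin{equation}
Z\simeq1-\tfrac18\E^4\quad(\E\ll1),\qquad Z\simeq\E^{-2}\quad(\E\gg1).
\end{equation}

The fluctuation of $N/v$ has size $\E^2$, which is the Poissonian estimate of \cite{A1}. Its sign is random, however, and the systematic correction is of the order of its square. Moreover $E=Z\E$ falls to zero at high energy instead of saturating.

One can try to enlarge the effect with long range correlations, or with rare large fluctuations. The next section shows how far each method can go.

\section{The outcome of the average}

The idea of the proof is geometrical. A boost by a factor of order $L$ carries wave vectors of size $1/L$ to a thin box of unit length lying along the light cone. About $L^2$ disjoint rotated copies of this box fit on the cone. By universality they carry equal fluctuations, while assumption 1 limits their total. Each box must therefore carry little.

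We use complex test functions freely. Fix a Schwartz function $\chi$ with $\hat\chi=1$ for $|k|\le1$ and $\hat\chi=0$ for $|k|\ge2$. Translation invariance and the triangle inequality give
\begin{equation}
\label{conv}
\|\Phi(a*g)\|_q\le\|a\|_{L^1}\|\Phi(g)\|_q .
\end{equation}

\subsection{Rotations}
\label{rot}

Let $L$ be large and let $G$ be a Schwartz function with $\|G\|_{L^1}\le C_0$. Suppose that on the support of $\hat G$ the sign of $k_0$ is fixed, the direction of ${\bf k}$ is within $C_0/L$ of a fixed one, and
\begin{equation}
\label{box}
1.3\le|k_0|\le1.7,\qquad \big||k_0|-|{\bf k}|\big|\le C_0L^{-2}.
\end{equation}
We claim that
\begin{equation}
\label{plank}
\|\Phi(G)\|_q\le C L^{-\beta_q+\epsilon}.
\end{equation}

We need the following theorem of Bourgain and Demeter (\cite{BD}, Theorem 1.2 in four dimensions), which completes a line of work begun by Wolff \cite{W}. Take the $\delta$-neighborhood of the cone $k_0=|{\bf k}|$, $1\le|{\bf k}|\le2$. Cut it into sectors $\theta$ by dividing the sphere of directions into caps of size $\delta^{1/2}$. If each $\hat u_\theta$ is supported in its sector, then for every $\epsilon>0$
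\begin{equation}
\label{dec}
\Big\|\sum_\theta u_\theta\Big\|_{L^4}\le C_\epsilon\,\delta^{-\epsilon}\Big(\sum_\theta\|u_\theta\|_{L^4}^2\Big)^{1/2}.
\end{equation}
By reflection the same holds on the backward cone.

Take $\delta=(C_1/L)^2$ with $C_1$ large. There are then $N\asymp L^2$ rotated copies $G_\theta$ of $G$ with Fourier supports in distinct sectors. Let $m_q$ be the best constant in
\begin{equation}
\label{mq}
\frac1N\sum_\theta\|G_\theta*u\|_{L^q}^q\le m_q^q\,\|u\|_{L^q}^q .
\end{equation}
Young's inequality gives $m_1\le C_0$. The $\hat G_\theta$ are bounded by $C_0$ and have disjoint supports, so Plancherel's theorem gives $m_2\le C_0N^{-1/2}\le C/L$.

For $q=4/3$ we estimate the adjoint operator. The function $G_\theta^\dagger(x)=\overline{G_\theta(-x)}$ has the same Fourier support as $G_\theta$. By (\ref{dec}) and the inequalities of Young and H\"older,
\begin{equation}
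\Big\|\frac1N\sum_\theta G^\dagger_\theta*v_\theta\Big\|_{L^4}
\le\frac{CL^\epsilon}{\sqrt N}\Big(\frac1N\sum_\theta\|v_\theta\|_{L^4}^4\Big)^{1/4}.
\end{equation}
Hence $m_{4/3}\le CL^{-1+\epsilon}$. Riesz--Thorin interpolation between $q=1$, $4/3$ and $2$ yields
\begin{equation}
\label{mq2}
m_q\le CL^{-\beta_q+\epsilon}.
\end{equation}

We pass to the random field by Calder\'on's transference argument \cite{C}. Put $U(y)=\Phi(\chi_{1/3}(\cdot+y))$. The number $A=\|U(y)\|_q$ is finite and independent of $y$ and $L$. Since $\hat\chi_{1/3}=1$ on the support of $\hat G_\theta$, we have $(G_\theta*U)(x)=\Phi(G_\theta(\cdot+x))$. Invariance under rotations and translations then gives
\begin{equation}
\|(G_\theta*U)(x)\|_q=\|\Phi(G)\|_q
\end{equation}
for all $\theta$ and $x$.

Now restrict $U$ to the ball $|y|\le\rho+\rho'$. For $|x|\le\rho$ this changes $(G_\theta*U)(x)$ by at most $A\tau$ in norm, where $\tau=\int_{|y|>\rho'}|G|$. Apply (\ref{mq}) to each component of the restricted function and take the ensemble average. This gives
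\begin{equation}
\rho^4\big(\|\Phi(G)\|_q-A\tau\big)_+^q\le C(m_qA)^q(\rho+\rho')^4 .
\end{equation}
Letting $\rho\to\infty$ and then $\rho'\to\infty$, we get $\|\Phi(G)\|_q\le Cm_qA$. With (\ref{mq2}) this proves (\ref{plank}).

\subsection{Boosts}
\label{boosts}

Let $g$ be a Schwartz function with $\hat g$ supported in the shell $1/2\le|k|\le2$. We show that for $L\ge1$
\begin{equation}
\label{shell}
\|\Phi(g_L)\|_q\le CL^{-\gamma},\qquad\gamma=s+\beta_q-\epsilon .
\end{equation}
By continuity it suffices to consider large $L$.

For a unit three-vector $\om$ put $\ell=(1,\om)$ and $k_\pm=k_0\pm{\bf k}\cdot\om$. At each point of the shell, some $\om$ makes $k_+$ nonzero. After a finite partition of unity we may therefore assume that $k_+/b\in[0.9,1.1]$, for some $b\ne0$, for all $k$ in the support of $\hat g$ and all $\om$ in an open set ${\cal O}$.

Fix $\om\in{\cal O}$. Let $\Lambda$ be the boost along this axis with $\Lambda\ell=\ell/\lambda$, where $\lambda=3L/|b|$, and put $G=g_L\circ\Lambda^{-1}$. Then $\|G\|_{L^1}=\|g\|_{L^1}$ and $\hat G(k)=\hat g(L\Lambda^Tk)$. On the support of $\hat G$,
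\begin{equation}
2.7\le|k_+|\le3.3,\quad |k_-|\le\frac C{L^2},\quad|k_\perp|\le\frac CL .
\end{equation}
Since $2k_0=k_++k_-$ and $k_0^2-{\bf k}^2=k_+k_--k_\perp^2$, the function $G$ meets the conditions of Sec.~\ref{rot}.

The largest eigenvalue of $D(\Lambda)$ is $\lambda^s$. Let ${\cal W}_\om$ be the space of covectors $w\in V^*$ with $w\circ D(\Lambda)=\lambda^sw$. For a traceless symmetric tensor, $s=2$ and $w(h)=h_{\mu\nu}\ell^\mu\ell^\nu$. By universality $\Phi(G)$ has the law of $D(\Lambda)\Phi(g_L)$. So for $w\in{\cal W}_\om$, Eq.~(\ref{plank}) gives
\begin{equation}
\label{top}
\|w(\Phi(g_L))\|_q=\lambda^{-s}\|w(\Phi(G))\|_q\le CL^{-\gamma}.
\end{equation}

It remains to see that the spaces ${\cal W}_\om$ with $\om\in{\cal O}$ span $V^*$. Rotations permute these spaces and act analytically, so their span over ${\cal O}$ equals their span over the whole sphere. Being a highest weight space, each ${\cal W}_\om$ is preserved by the stabilizer of a null direction. Every Lorentz transformation is a rotation times an element of that stabilizer. The span is thus Lorentz invariant, and by irreducibility it is $V^*$. Finitely many estimates (\ref{top}) now give (\ref{shell}).

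\subsection{Sum over scales}
\label{scales}

Suppose first that $s+\beta_q>0$, and take $\epsilon$ so small that $\gamma>0$. The function $\psi=\chi-\chi_2$ has Fourier support in the shell, and
\begin{equation}
\chi_L=\sum_{j=0}^{J-1}\psi_{2^jL}+\chi_{2^JL}.
\end{equation}
As $J\to\infty$ the field smeared with the last term tends to zero in probability. Fatou's lemma and (\ref{shell}) give $\|\Phi(\chi_L)\|_q\le CL^{-\gamma}$.

For a general window put $r_j=2^{-j}L$, choose $J$ with $1\le r_J<2$, and write
\begin{equation}
\label{LP}
f_L=f_L*\chi_L+\sum_{j=1}^Jf_L*\psi_{r_j}+(f_L-f_L*\chi_{r_J}).
\end{equation}
The first term contributes $O(L^{-\gamma})$ by (\ref{conv}).

For the sum, choose a Schwartz function $\tilde\psi$ whose Fourier transform vanishes near the origin and equals one on the shell. All moments of $\tilde\psi$ vanish, so $\|f_L*\tilde\psi_r\|_{L^1}\le C_m(r/L)^m$ for every $m$ and $r\le L$. Since $\psi_r=\tilde\psi_r*\psi_r$, the $j$th term contributes at most $C2^{-jm}r_j^{-\gamma}$. For $m>\gamma$ the total is $O(L^{-\gamma})$.

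The last term of (\ref{LP}) has Fourier transform $\hat f(Lk)[1-\hat\chi(r_Jk)]$, supported in $|k|\ge1/2$. All its Schwartz seminorms decrease faster than any power of $L$, so it is negligible by assumption 1.

In the remaining case, $s=0$ and $q=1$, we need only boundedness. It follows from (\ref{conv}) applied to $f_L*\chi$, with the same estimate for $f_L-f_L*\chi$. This proves Result 1. For $q=2$ and a scale invariant quantum field, its exponent $j_1+j_2+1$ is the bound of \cite{GIR}.

The constants are uniform over bounded sets of Schwartz windows, so $f$ may depend on the velocity of the particle within such a set. By (\ref{conv}), a further average along the trajectory cannot increase the norm.

\subsection{The allowed exponents}

Taylor's theorem near the origin, and (\ref{rule}) away from it, give
\begin{equation}
|e(X)-{\bf 1}-e'(0)X|\le C|X|^q .
\end{equation}
The linear term averages to zero. Applying Result 1 to each irreducible component of $X$, we obtain (\ref{bound}).

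If the rule respects the light cone, $Q$ vanishes at $X_2=0$. Thus $Q'(0)X$ depends only on $X_2$, and near the origin $|Q(X)-Q'(0)X|\le C|X_2||X|$. Together with (\ref{cone}) this gives, for all $X$,
\begin{equation}
|Q(X)-Q'(0)X|\le C|X_2||X|^{q-1}.
\end{equation}
By H\"older's inequality $|T|\le C\|X_2\|_q\|X\|_q^{q-1}$. Since $X_2$ has $s=2$, the exponent is $2+\beta_q+(q-1)\beta_q=2+n_q$. This proves (\ref{boundT}).

For the converse we use three families of Poincar\'e invariant scalar noises $\phi$. In each of them $\phi(g_L)$ has, jointly in $g$, the law of $L^{-d}\phi(g)$ for some $d>0$.
\begin{enumerate}
\item[(a)] The centered Gaussian field with spectral measure $\delta(k^2)d^4k$ for $n=2$, or $\theta(-k^2)|k^2|^{n/2-2}d^4k$ for $n>2$. Here $d=n/2$, and all moments are finite.
\item[(b)] Stable white noise, with $\av{e^{i\phi(g)}}=\exp(-\int|g|^a)$ and $q<a<2$. Here $d=4(1-1/a)$.
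\item[(c)] The field (a) with $n=2$, multiplied by an independent random number $Y\ge1$ with ${\rm Prob}(Y>y)=y^{-a}$, where $q<a<2$. Here $d=1$.
\end{enumerate}
All satisfy assumptions 1--3. Take the window $f\propto e^{-|x|^2}$ and put
\begin{equation}
X_0=\phi(f_L),\qquad I=\av{\min(|X_0|,X_0^2)}.
\end{equation}
In case (a), $I\asymp L^{-2d}$. In cases (b) and (c) the probability that $|\phi(f)|>y$ is $\asymp y^{-a}$ at large $y$, and integration gives $I\asymp L^{-ad}$. So $I\asymp\E^n$, with any $n\ge2$ in (a), with $n=4(a-1)$ in (b), and with $n=a$ in (c). These values include all those claimed in Result 2.

Now choose the metric fluctuation and the rule
\begin{align}
h_{\mu\nu}&=\phi\,\eta_{\mu\nu}+(\partial_\mu\partial_\nu-\tfrac14\eta_{\mu\nu}\partial^2)\phi,\label{ex}\\
e(X)&=r(X_0){\bf 1}+r'(X_0)X_2,\\
r(x)&=1+\tfrac12x-\tfrac14\big(\sqrt{1+x^2}-1\big).
\end{align}
The function $r$ agrees with $\sqrt{1+x}$ to second order, and the rule obeys (\ref{rule}) and (\ref{cone}). Clearly $1-Z\asymp I$, and
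\begin{equation}
\label{Tex}
T=-\tfrac14\big\langle X_2X_0(1+X_0^2)^{-1/2}\big\rangle .
\end{equation}

In all three families the conditional mean of $\phi(g)$ given $\phi(f)$ is $c(g)\phi(f)$. For (a) and (c) this is Gaussian regression. For (b) it follows by differentiating the characteristic functional at $tf$ in the direction $g$, which gives $c(g)=\int f^{a-1}g/\int f^a$. Each component of $X_2$ therefore has conditional mean $cL^{-2}X_0$, with $c$ independent of $L$.

For the component along $\ell^\mu\ell^\nu$ we have $g=(\ell\cdot\partial)^2f$. Then $c<0$, by positivity of the spectral measure in (a) and (c), and by an integration by parts in (b). Equation (\ref{Tex}) gives $|T|\asymp\E^2I$, which completes the proof of Result 2. Letting $a\downarrow q$ in (b), and taking $n=2$ in (a), shows that the exponent in Result 1 is also optimal for $s=0$ and $s=2$.

\subsection{Gauge invariance and quantum fields}
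\label{gauge}

A rule built on $h_{\mu\nu}$, as in \cite{A1}, depends on the gauge. For instance, the term $\partial_\mu\partial_\nu\phi$ in (\ref{ex}) is a linearized diffeomorphism. Moreover, in the graviton vacuum $h_{\mu\nu}$ is covariant only up to gauge transformations. The bound (\ref{bound}) has a version free of both objections.

Impose assumptions 1--3 only on the linearized Riemann tensor. Let the tetrad depend on the tidal distortion of the cell,
\begin{equation}
\label{tidal}
X_{\mu\nu\rho\sigma}=L^2R_{\mu\nu\rho\sigma}(f_L).
\end{equation}
The Weyl tensor and the traceless Ricci tensor $S_{\mu\nu}$ have $s=2$, which compensates the factor $L^2$.

For the scalar curvature write
\begin{equation}
\label{div}
\psi=\partial_\nu g^\nu,
\end{equation}
with each $\hat g^\nu$ supported in the shell. The Bianchi identity $\partial_\nu R=4\partial^\mu S_{\mu\nu}$ gives $R(\psi_r)=4S_{\mu\nu}((\partial^\mu g^\nu)_r)$. So $R(\psi_r)$ obeys (\ref{shell}) with $s=2$, and Sec.~\ref{scales} applies unchanged. Therefore $\|X\|_q\le CL^{-\beta_q+\epsilon}$, and (\ref{bound}) holds for any rule (\ref{rule}) built on (\ref{tidal}).

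The two extra powers in (\ref{boundT}) are not claimed in this version. Free gravitons give $\av{|X|^2}\propto G_N\E^2$ in the Weyl sector, which saturates the bound on $X$ at $q=2$.

The case $q=2$ also holds for quantum fields in a Poincar\'e invariant vacuum. Read $\|\Phi(g)\|_2$ as the norm of $\Phi(g)|0\rangle$, and the limit in assumption 3 as a limit in this norm. The proof at $q=2$ used only linearity, invariance of these norms and Plancherel's theorem, which is valid for Hilbert space valued functions. For self-adjoint $t\cdot X$ of zero mean,
\begin{equation}
|\av{e^{it\cdot X}}-1|\le\tfrac12\av{(t\cdot X)^2}.
\end{equation}
So every Weyl ordered rule $e(X)=\int e^{it\cdot X}\sigma(dt)$ with $\int(1+|t|^2)|\sigma|(dt)<\infty$ gives a correction $O(\E^2)$.

\section{DSR2 to all orders}

We now prove Result 3. The random measures in its statement are those with \cite{K}
\begin{equation}
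\label{crm}
\av{e^{-\lambda M(B)}}=e^{-|B|\Theta(\lambda)},
\end{equation}
where $|B|$ is the four-volume of the region $B$. The function $\Theta$ can be the Laplace exponent of any subordinator, that is, of any increasing process with stationary independent increments. Unit mean density means $\Theta'(0)=1$.

Since only the volume enters (\ref{crm}), $M$ is Poincar\'e invariant. The fluctuation $(M-1)\eta^{\mu\nu}$ satisfies assumption 1 with $q=1$, and assumption 3 by the law of large numbers.

For a cell of volume $v=\E^{-4}$ and of any shape, put $W=M(B)/v$. The tetrad is $\sqrt W\delta^\mu{}_\alpha$. Hence $T=0$ and $Z=\av{\sqrt W}$.

\subsection{The noise is fixed by the map}

Let $\Psi$ be the inverse function of $\Theta$, with $\Psi=\infty$ beyond the range of $\Theta$. We combine the identities
\begin{align}
\sqrt x&=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\lambda x})\lambda^{-3/2}d\lambda,\\
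1-e^{-v\Theta}&=v\int_0^\Theta e^{-vt}dt .
\end{align}
Exchanging the order of the positive integrals gives
\begin{equation}
\label{lap}
\frac{Z}{\sqrt v}=\frac1{\sqrt\pi}\int_0^\infty e^{-vt}\,\Psi(t)^{-1/2}dt .
\end{equation}
By uniqueness of the Laplace transform, the function $Z(\E)$ determines $\Psi$, and hence the law of $M$.

For DSR2 we need $Z=1/(1+v^{-1/4})$. Then $Z/\sqrt v$ is analytic off the negative axis. It is $O(|v|^{-1/2})$ at infinity and $O(|v|^{-1/4})$ at zero. Cauchy's formula around the cut gives
\begin{equation}
\frac Z{\sqrt v}=\frac1\pi\int_0^\infty\frac{x^{-1/2}H(x^{-1/4})}{v+x}\,dx,
\end{equation}
where
\begin{equation}
H(y)=\frac12\left[\frac1{1+e^{i\pi/4}y}+\frac1{1+e^{-i\pi/4}y}\right].
\end{equation}
Insert $(v+x)^{-1}=\int_0^\infty e^{-(v+x)t}dt$ and put $u=xt$. We find that (\ref{lap}) holds for all $v$ precisely when
\begin{equation}
\label{sol}
\begin{split}
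\Psi(t)&=t/F(t)^2,\\
F(t)&=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-u}}{\sqrt u}\,H\big((t/u)^{1/4}\big)\,du .
\end{split}
\end{equation}

\subsection{Existence of the noise}

We must still show that the inverse of (\ref{sol}) is the Laplace exponent of a subordinator. Otherwise (\ref{crm}) would not define a probability law.

In the sector $|\arg y|\le\pi/4$ both numbers $e^{\pm i\pi/4}y$ have nonnegative real part. So $H$ is analytic there, with $|H|\le1$ and ${\rm Re}\,H>0$, and it tends to zero at infinity. Its imaginary part vanishes on the positive axis, while for $\rho>0$
\begin{equation}
{\rm Im}\,H(\rho e^{i\pi/4})=-\frac{\rho}{2(1+\rho^2)}<0 .
\end{equation}
By the maximum principle, ${\rm Im}\,H<0$ for $0<\arg y<\pi/4$.

It follows that $F$ is analytic off the negative axis and positive for $t>0$, with $F(0^+)=1$. For ${\rm Im}\,t>0$ it is a positive average of points of the open fourth quadrant, and so lies in that quadrant. Therefore $F^{-2}$ maps the upper half plane into itself.

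A function that is analytic off the negative axis, positive on the positive axis, finite at $0^+$, and preserves the upper half plane is a complete Bernstein function (\cite{SSV}, Theorem 6.2). In our case this means
\begin{equation}
F(t)^{-2}=1+bt+\int_0^\infty(1-e^{-ty})\,m(y)\,dy,
\end{equation}
with $b\ge0$, $m$ completely monotone and $\int\min(1,y)m(y)dy<\infty$. In particular $m$ decreases. Hence $y^2m(y)\to0$ at zero and $ym(y)\to0$ at infinity, and an integration by parts gives
\begin{equation}
\Psi(t)=t+bt^2+\int_0^\infty(e^{-ty}-1+ty)\,[-m'(y)]\,dy .
\end{equation}

This is the L\'evy--Khintchine formula for a process without positive jumps and with mean velocity $\Psi'(0)=1$. The first passage times of such a process form a subordinator whose Laplace exponent is the inverse function of $\Psi$ (\cite{B}, Chapter VII, Theorem 1). So $\Theta=\Psi^{-1}$ is admissible in (\ref{crm}), and $\Theta'(0)=1$. Restoring $\kappa$, this noise gives
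\begin{equation}
\label{exact}
p_\alpha=\pi_\alpha\av{\sqrt W}=\frac{\pi_\alpha}{1+\E/\kappa}\qquad\text{for all }\E>0 .
\end{equation}
Every inertial observer finds this same function of the energy in his or her own frame, and all of them average over the same ensemble. Their measured momenta are therefore related by the Magueijo--Smolin boosts.

\subsection{The critical moment}

The ratio $(1-H(y))/y$ is bounded for $y>0$ and tends to $1/\sqrt2$ at zero. Dominated convergence in (\ref{sol}) gives $1-F(t)\sim\Gamma(\frac14)t^{1/4}/\sqrt{2\pi}$ as $t\to0$. Hence
\begin{equation}
\lambda-\Theta(\lambda)\sim\sqrt{2/\pi}\;\Gamma(\tfrac14)\,\lambda^{5/4}\qquad(\lambda\to0).
\end{equation}
For $Y\ge0$ and $1<q<2$, the moment $\av{Y^q}$ is a positive multiple of
\begin{equation}
\int_0^\infty\av{e^{-\lambda Y}-1+\lambda Y}\,\lambda^{-1-q}\,d\lambda .
\end{equation}
For $Y=M(B)$ the average in the integrand is $\asymp\lambda^{5/4}$ at zero and $O(\lambda)$ at infinity. The moment is thus finite exactly for $q<5/4$. This completes the proof of Result 3.

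We used a sharp cell here and a smooth window in Result 2. For convex cells the difference does not affect the threshold. Let $M$ be any positive random measure, independent on disjoint regions or not, for which $\Phi=M-1$ satisfies assumptions 1--3 with $q>1$. Use (\ref{LP}) with $f$ the normalized indicator of a bounded convex cell.

The first term is treated as before. The measure $\partial_\nu f_L$ has total variation $O(1/L)$, so by (\ref{div}) the term of scale $r$ contributes $O(r^{1-\beta_q+\epsilon}/L)$. The suprema of the last term over unit cubes add up to $O(1/L)$, so by positivity of $M$ it contributes $O(1/L)$. Since $\beta_q\le1$, the total is $O(L^{-\beta_q+\epsilon})$ for every $\epsilon>0$, and (\ref{bound}) follows. No such measure with a finite moment above $5/4$ can reproduce even the first order of (\ref{exact}).

\section{Phenomenological consequences}

\subsection{Time of flight}

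For a particle of intrinsic mass $\mu$, Eqs.~(\ref{split}), (\ref{bound}) and (\ref{boundT}) give
\begin{equation}
\begin{split}
E^2-{\bf p}^2={}&\mu^2\big[1+O((\E/\kappa)^{n_q-\epsilon})\big]\\
&+\E^2\,O((\E/\kappa)^{2+n_q-\epsilon}).
\end{split}
\end{equation}
A term $\E^3/\kappa$ never appears. With finite variance the first possible mass independent term is $\E^6/\kappa^4$. In the curvature formulation of Sec.~\ref{gauge} it is $\E^4/\kappa^2$.

Suppose, as in \cite{A1}, that photons propagate on the averaged metric. Take $\E=10$ TeV, a flight of $10^{17}$ s, $\kappa$ equal to the Planck energy and coefficients of order one. A linear term would give a delay of about $10^2$ s, and a quadratic one about $10^{-13}$ s. A systematic linear delay would thus be evidence against this mechanism. In the exact model all coarse grained metrics have the same light cone, and there is no delay.

These statements concern systematic effects of an invariant background. They do not constrain models in which the symmetry itself is deformed, such as \cite{GPP}.

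\subsection{Spread of the outcomes}

In the exact model a single measurement returns $\sqrt W\pi_\alpha$. Since $\av W=1$, the relative variance of the outcome is
\begin{equation}
\frac{1-Z^2}{Z^2}=\frac{2\E}\kappa+\frac{\E^2}{\kappa^2},
\end{equation}
with no free parameter. At low energy this variance comes from rare events. Indeed, the sharp cell estimate with $q\uparrow5/4$ shows that the mean absolute deviation is only $O((\E/\kappa)^{4/5-\epsilon})$.

Saturation is a property of the mean, and single outcomes can exceed $\kappa$. If $N$ constituents are each measured in their own cell, the means add and the total saturates at $N\kappa$, as postulated in \cite{ms}.

\section{Conclusions}

We have worked out the measurement interpretation of DSR \cite{LSV,A1} from the following premises:
\begin{itemize}
\item there is one ensemble of fluctuations, invariant under the Poincar\'e group of the background;
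\item its average exists, and the fluctuations vanish on large scales;
\item the tetrad is a function of the geometry averaged over a region of size $1/\E$.
\end{itemize}
The possible orders of the deformation are then fixed by the moments of the noise. The first order Gaussian models of \cite{A2} have no Poincar\'e invariant counterpart, and DSR1 cannot come from an invariant metric noise with a rule that respects the light cone. DSR2 can be obtained exactly, from a conformal noise whose tail lies at the threshold set by decoupling.

Three questions remain. For $q<2$ we have not decided whether the borderline exponent $n_q$ itself occurs. In the curvature formulation, a linear deformation of the light cone is excluded only when some moment above $5/4$ is finite. Finally, the noise of Section VI was determined from the map that it produces, and we have not derived it from a gravitational dynamics.

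\end{document}
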